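\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\tP}{\widetilde{\mathcal P}}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\oN}{\overline{\mathcal N}}
\newcommand{\oT}{\overline{\mathcal T}}
\newcommand{\oW}{\overline W}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Crit}{Crit}

\title[Floer and quantum homology by a dimension count]{The isomorphism between Floer homology and quantum homology by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

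\begin{abstract}
We give a short proof of Lu's theorem that, on every closed symplectic manifold, the two Piunikhin--Salamon--Schwarz maps are mutually inverse. One family of Floer equations and a dimension count show that they are bijective. The unit axiom of Gromov--Witten theory then identifies the inverse. We do not glue two disks at an interior point, and we construct no circle-equivariant perturbation.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}

Piunikhin, Salamon and Schwarz \cite{PSS} introduced, for semi-positive symplectic manifolds, a map $\Phi$ from quantum homology to Floer homology and a map $\Psi$ in the other direction. Their explicit form matters in applications such as \cite{Se1,Sch2}. Using the virtual moduli cycles of Liu and Tian \cite{LT1}, Lu \cite{Lu1} defined both maps on an arbitrary closed symplectic manifold and proved that they are inverse to each other. A version with Kuranishi structures is in \cite{FOOO1}.

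These proofs deform each composition to the identity; Lu uses five one-parameter families. Each composition has its own difficulty. For $\Psi\Phi$, nonconstant spheres with two marked points must be discarded, which is done with an $S^1$-equivariant virtual cycle. For $\Phi\Psi$, a gradient segment joining two disks is shrunk to a point and the resulting node is smoothed. The analysis of this transition is the subject of \cite{OZ}, and spheres may bubble off at the node.

Filippenko and Wehrheim \cite{FW} single out these two difficulties. They avoid both, and obtain the weaker conclusion that $\Psi\Phi$ is invertible on homology. Bai and Xu \cite{BX} prove that $\Phi$ is an isomorphism over the integers by means of further moduli spaces, and leave open whether $\Psi$ is its inverse there.

The aim of this paper is to prove Lu's theorem in full without either construction. We never study $\Phi\Psi$ geometrically. We also use neither the invariance of Floer homology nor any previous computation of it.

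\subsection{Outline and the main result}

We keep the conventions of \cite{Lu1}. Let $(M,\omega)$ be closed, of dimension $2n$. Fix a compatible almost complex structure $J$, and let $\nabla$ denote the gradient for $g_J=\omega(\cdot,J\cdot)$. Let $\Gamma$ be the group of spherical classes modulo $\ker\omega\cap\ker c_1$, and let $\Lambda_\omega$ be its Novikov ring over $\Q$.

For a nondegenerate Hamiltonian $K$ on $S^1\times M$, where $S^1=\R/\mathbb Z$, let $\tP(K)$ be the set of capped contractible $1$-periodic orbits $x=[\gamma,v]$. The action is
\[
\cF_K(x)=-\int v^*\omega+\int_0^1K_t(\gamma(t))\,dt .
\]
The Conley--Zehnder index $\mu$ satisfies $\mu(x\sharp A)=\mu(x)-2c_1(A)$. It equals the Morse index at a critical point of a $C^2$-small Morse function with the constant cap. The group $C_k(K)$ consists of the formal rational combinations of generators of index $k$ having only finitely many terms above each action level. A compatible system $\nu$ of perturbations defines the Floer differential \cite{LT1}, and we write $HF_*(K)$ for the homology.

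Fix a Morse--Smale pair $(h,g)$. We regard the quantum complex as the case $K=0$. Its generators are the pairs $\langle a,A\rangle\in\tP(0):=\Crit(h)\times\Gamma$, viewed as constant loops capped by spheres, with
\[
\mu(\langle a,A\rangle)=\mu(a)-2c_1(A),\qquad \cF_0(\langle a,A\rangle)=-\omega(A).
\]
The groups $C_k(0)$ are defined as before and carry the Morse differential. Thus $HF_*(0)$ means $QH_*(h,g;\Q)$.

Let $\beta$ be a smooth nondecreasing function with $\beta(s)=0$ for $s\le0$ and $\beta(s)=1$ for $s\ge1$. Let $H$ be nondegenerate. The coefficient of $y$ in $\Phi\langle a,A\rangle$ is the virtual number of solutions of
\[
\partial_su+J(u)\partial_tu+\beta(s)\nabla H_t(u)=0
\]
which start on $W^u(a)$ and converge to the orbit of $y$, with $A\sharp u$ as its cap. The map $\Psi$ is defined in the same way from $\beta(-s)$ and the stable manifolds. These are the maps (1.7) and (1.8) of \cite{Lu1}. The perturbations $\nu,\nu^\pm$ used for the differential and the two maps may be any regular compatible ones (see \S2.2).

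\begin{thm}\label{main}
For every closed symplectic manifold,
\[
\Phi_*:QH_*(h,g;\Q)\longrightarrow HF_*(M,\omega;H,J,\nu;\Q)
\]
is an isomorphism of $\Lambda_\omega$-modules, and $\Psi_*$ is its inverse.
\end{thm}

Let $\Lambda^0\subset\Lambda_\omega$ be the subring supported on $\ker c_1\subset\Gamma$. Since $\omega$ is injective on this subgroup, $\Lambda^0$ is a field \cite[Theorem 4.1]{HS}. Each $C_k(K)$ is finite dimensional over it: a basis is given by one capping of index $k$ for each orbit or critical point that has one. Put
\[
b_k(K)=\dim_{\Lambda^0}HF_k(K).
\]
We show that passing from $K$ to a nondegenerate $L$ and back induces an automorphism of $HF_*(K)$, so that $b_k(K)\le b_k(L)$. We also show that for the Hamiltonian $\eps h$, with $\eps$ small, the map $\Phi$ is triangular on chains. Hence
\begin{equation}\label{squeeze}
b_k(0)\le b_k(H)\le b_k(\eps h)=b_k(0),
\end{equation}
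and $\Phi_*$ and $\Psi_*$ are bijective. To see that they are inverse, we add an unconstrained marked point to one disk, to the other, or to both. The three resulting compositions are the identity by the unit axiom, and this forces the fourth to be the identity.

\begin{rem}
Besides standard Morse and Floer analysis, we quote two results. One is the general construction of virtual counts (Theorem \ref{virtual}), the technique on which the statement of Theorem \ref{main} already rests. The other is the unit axiom for closed spheres (Theorem \ref{unit}), which is not needed for bijectivity.

Several ideas are borrowed. Stretching along a periodic orbit comes from \cite{PSS}. Proving that the sphere count is invertible by triangularity comes from \cite{FW}. Triangular comparison maps occur in \cite{AS}, and a leading-term argument for a PSS map occurs in \cite[\S6.4]{R}; see also \cite[Lemma 4.8]{Se2}. Lemma \ref{small} is a variant for disks of classical results in \cite{F,SZ,HS}. Adding a marked point at a fixed position is familiar for closed curves, for example from \cite[\S2]{Mc}. Our contribution is to deduce the whole theorem from \eqref{squeeze} and the three identities \eqref{three}.
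\end{rem}

Section 2 describes the family of equations and the chain homotopy it gives. Section 3 determines the solutions of small energy. Theorem \ref{main} is proved in Section 4.

\section{The solution spaces and virtual moduli cycles}

\subsection{Moduli spaces of stable cylinders}

Call a Hamiltonian \emph{admissible} if it is nondegenerate or zero. Let $G=G_{s,t}$ be equal to admissible Hamiltonians $K^-$ for $s\ll0$ and $K^+$ for $s\gg0$. Consider
\begin{equation}\label{floer}
\partial_su+J(u)\partial_tu+\nabla G_{s,t}(u)=0,\qquad
\int_{\R\times S^1}|\partial_su|^2<\infty .
\end{equation}
At a nondegenerate end a solution converges exponentially to an orbit. At a zero end it extends smoothly over the corresponding pole of $S^2=\{z_-\}\cup(\R\times S^1)\cup\{z_+\}$, and we mark that pole. We sometimes mark further distinct, prescribed points of the cylinder, near which $G=0$. We call them \emph{pins}. No condition is imposed on the image of a pin.

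\begin{defn}
A \emph{stable $G$-cylinder} consists of:
\begin{enumerate}
\item one parametrized solution $u$ of \eqref{floer}, the principal component;
\item at each nondegenerate end, a finite and possibly empty chain of Floer trajectories, each taken modulo translation;
\item trees of $J$-holomorphic spheres attached to these components.
\end{enumerate}
A marked point lies at its prescribed position unless a tree is rooted there, in which case it lies on that tree. Each constant sphere in a tree has at least three special points, and each stationary trajectory in (2) carries a tree.
\end{defn}

A tree has at most one marked point, so it contains a nonconstant sphere. Therefore every tree has positive energy, and so does every trajectory in (2) together with its trees.

Let $\oW^u(a)$ and $\oW^s(b)$ be the spaces of possibly broken gradient half-lines of $(h,g)$ leaving $a$ and entering $b$. For $x\in\tP(K^-)$ and $y\in\tP(K^+)$, let $\oM(x,y;G)$ be the space of stable $G$-cylinders from $x$ to $y$ that carry the cap of $x$ to the cap of $y$. At zero ends this includes \emph{Morse constraints}. If $x=\langle a,A\rangle$, we add an element of $\oW^u(a)$ ending at the image of $z_-$. If $y=\langle b,B\rangle$, we add an element of $\oW^s(b)$ starting at the image of $z_+$. With or without pins, the virtual dimension is $\mu(x)-\mu(y)$.

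By Stokes' theorem the total energy is
\begin{equation}\label{energy}
0\le E=\cF_{K^-}(x)-\cF_{K^+}(y)+\int_{\R\times S^1}(\partial_sG)(u)\,ds\,dt .
\end{equation}

Now let $K$ be admissible and $L$ nondegenerate. The only Hamiltonians we need are
\begin{equation}\label{family}
\begin{gathered}
G^+=K+\beta(s)(L-K),\qquad G^-=K+\beta(-s)(L-K),\\
G^\rho=K+\beta(\rho+s)\beta(\rho-s)(L-K),\qquad \rho\ge0 .
\end{gathered}
\end{equation}
We have $G^0=K$. For $\rho\ge1$, $G^\rho$ is a translate of $G^+$ on $s\le0$ and a translate of $G^-$ on $s\ge0$.

Pins are recorded by $i,j\in\{0,1\}$, with $i=j=0$ unless $K=0$. If $i=1$, we pin $(-1,0)$ for $G^+$ and $(-\rho-1,0)$ for $G^\rho$. If $j=1$, we pin $(1,0)$ for $G^-$ and $(\rho+1,0)$ for $G^\rho$.

For $x,y\in\tP(K)$, let $\oN(x,y)$ be the union of the spaces $\{\rho\}\times\oM(x,y;G^\rho)$, completed at $\rho=\infty$ by the configurations broken along orbits of $L$. It has virtual dimension $\mu(x)-\mu(y)+1$. Write $\oT$ for the spaces of Floer or Morse trajectories modulo translation. The faces of $\oN(x,y)$, that is, the closed strata of virtual codimension one, are
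\begin{equation}\label{faces}
\begin{gathered}
\oM(x,y;G^0),\qquad \oM(x,w;G^+)\times\oM(w,y;G^-),\\
\oT(x,x')\times\oN(x',y),\qquad \oN(x,y')\times\oT(y',y),
\end{gathered}
\end{equation}
where $w\in\tP(L)$ and $x',y'\in\tP(K)$. The faces of $\oM(x,y;G)$ are the analogous products with $\oT$ at either end. Sphere bubbling has virtual codimension at least two, also at a marked point.

For all Hamiltonians in \eqref{family}, the integral in \eqref{energy} is at most $2\max|L-K|$. By Gromov--Floer compactness all these spaces are therefore compact. Even without Morse constraints, a nonempty space has
\begin{equation}\label{bound}
\cF_{K^+}(y)\le\cF_{K^-}(x)+2\max|L-K|,
\end{equation}
and for fixed $x$ only finitely many $y$ above any action level occur.

\subsection{Compatible virtual moduli cycles}

A perturbation in the sense of \cite{LT1} is a sufficiently small multivalued inhomogeneous term, built from finitely many orbifold charts and supported away from necks and nodes. We perturb before imposing the Morse constraints. A perturbation is \emph{regular} if, on each stratum, its branches are transverse to zero and the Morse constraints are met transversally. A system of perturbations is \emph{compatible} if it is $\Gamma$-invariant and restricts on each face to the product of the perturbations of the factors.

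We use the usual coherent orientations, with $W^s(a)$ co-oriented by $W^u(a)$. In particular, a stationary solution for $G^0$ counts $+1$.

\begin{thm}[Liu--Tian's construction]\label{virtual}
The spaces $\oT$, $\oM$ and $\oN$ admit regular compatible perturbations. They can be chosen in this order, keeping the regular compatible choices already made. Each space of virtual dimension zero then has a rational count, with the following properties.
\begin{enumerate}
\item[(V1)] In a space of virtual dimension one, the signed counts of the faces add up to zero. A product face contributes the product of the counts if both factors have virtual dimension zero, and contributes zero otherwise.
\item[(V2)] Suppose that a space of virtual dimension zero is empty, or consists of transversally cut out solutions without breaking or bubbles. Then, for sufficiently small perturbations, its count is its signed number of points.
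\end{enumerate}
\end{thm}

We quote this foundation and do not reprove it. It is developed in \cite{LT1} for trajectories, continuation maps and their homotopies, and interior marked points are included in \cite{LT2,LT3,Mc}. For the version with Kuranishi structures see \cite{FO,FOOO2}. Our spaces involve only the local models treated there. A zero end or a pin is an interior marked point. Domains degenerate only by sphere bubbling or along a neck at a nondegenerate orbit, and $\rho\to\infty$ is a degeneration of the second kind.

The product rule in (V1) is built into the construction, because the perturbation is first prescribed on the faces and then extended inward. On a product face a branch is a pair of branches, its weight is the product of the weights, and its zero set is the product of the zero sets.

Define maps by taking the counts of the following spaces as matrix coefficients:
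\[
\begin{array}{lll}
\Phi^{K,L}_i:C_*(K)\to C_*(L)&\text{from}&\oM(\cdot,\cdot\,;G^+),\\[2pt]
\Psi^{K,L}_j:C_*(L)\to C_*(K)&\text{from}&\oM(\cdot,\cdot\,;G^-),\\[2pt]
R^K_{ij}:C_*(K)\to C_*(K)&\text{from}&\oM(\cdot,\cdot\,;G^0),\\[2pt]
P_{ij}:C_*(K)\to C_{*+1}(K)&\text{from}&\oN(\cdot,\cdot).
\end{array}
\]
We keep the given perturbations $\nu,\nu^\pm$, so that $\Phi=\Phi_0^{0,H}$ and $\Psi=\Psi_0^{0,H}$.

\begin{prop}\label{homotopy}
These maps are well defined and $\Lambda_\omega$-linear. The first three are chain maps, and
\[
\Psi^{K,L}_j\Phi^{K,L}_i-R^K_{ij}=\partial P_{ij}+P_{ij}\partial .
\]
\end{prop}

\begin{proof}
By \eqref{bound} and the finiteness statement after it, the matrices act on the completed chain groups. They are $\Gamma$-invariant, hence $\Lambda_\omega$-linear. Applied to $\oM(x,y;G)$ with $\mu(x)-\mu(y)=1$, property (V1) gives the chain map identities. Applied to $\oN(x,y)$ with $\mu(x)=\mu(y)$, it gives the displayed formula, whose four terms are the four kinds of faces in \eqref{faces}.
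\end{proof}

Our second input concerns only closed holomorphic curves. Let $p$ be a smooth sphere with $m\ge3$ distinct marked points. Write $GW^p_B$ for the Gromov--Witten invariant counting genus zero stable maps of class $B\in\Gamma$ whose stabilized domain is $p$.

\begin{thm}[Unit axiom]\label{unit}
For $m=3,4$, for $B\ne0$, and for $\alpha,\alpha'\in H^*(M;\Q)$,
\[
GW^p_B(\alpha,\alpha',1,\dots,1)=0 .
\]
\end{thm}

This is a case of the fundamental class axiom of \cite{KM}; see \cite{FO}. For $m=3$ it expresses that $[M]$ is the unit of quantum homology (see also \cite{Mc}). The case $m=4$ reduces to $m=3$ by forgetting the last point, as proved for Liu--Tian's cycles in \cite[Theorem 1.2]{Lu2}.

\section{The solutions of small energy}

Call an endomorphism $T$ of $C_k(K)$, given by a $\Gamma$-invariant matrix, \emph{triangular} if
\[
Tx=\pm x+(\text{generators of strictly smaller action})
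\]
for every generator $x$.

\begin{lem}\label{triangular}
A triangular map is bijective.
\end{lem}

\begin{proof}
A nonzero chain contains a generator of maximal action, and $T$ changes the coefficient of that generator at most by a sign. So $T$ is an injective endomorphism of a finite dimensional $\Lambda^0$-vector space.
\end{proof}

\begin{prop}\label{constant}
For every admissible $K$, the map $R^K_{ij}$ is triangular with diagonal entries $+1$. Hence it is an automorphism of the complex $C_*(K)$.
\end{prop}

\begin{proof}
Suppose that $\mu(y)=\mu(x)$ and $\cF_K(y)\ge\cF_K(x)$. Since $\partial_sG^0=0$, formula \eqref{energy} shows that an element of $\oM(x,y;G^0)$ has energy zero. It thus has no trees and no Floer trajectories, and $\partial_su=0$.

If $K$ is nondegenerate, then $y=x$ and $u$ is the stationary cylinder. Its linearized operator is invertible because the orbit is nondegenerate.

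If $K=0$, then $u$ is a constant sphere, which is regular, and $x=\langle a,A\rangle$, $y=\langle b,A\rangle$ with $\mu(a)=\mu(b)$. By the Morse--Smale condition the constraints can be met only if $a=b$ and $u\equiv a$. They are then met transversally.

Before the Morse constraints are imposed, these spaces are regular and have no faces, so we leave them unperturbed. The claim follows from (V2) and Lemma \ref{triangular}.
\end{proof}

We turn to $K=0$ and $L=\eps h$. For small $\eps>0$, the $1$-periodic orbits of $\eps h$ are the critical points of $h$, and they are nondegenerate. The equation for $G^+$ is
\begin{equation}\label{smalleq}
\partial_su+J(u)\partial_tu+\eps\beta(s)\nabla h(u)=0 .
\end{equation}
Put $\osc h=\max h-\min h$. For $a\in\Crit(h)$, let $S_a$ be the Hessian of $h$ with respect to $g_J$, and let $E_a^+$ be the sum of its positive eigenspaces. We do not assume that $(h,g_J)$ is Morse--Smale.

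\begin{lem}\label{small}
The following hold for all sufficiently small $\eps>0$.
\begin{enumerate}
\item[(a)] Every solution of \eqref{smalleq} of energy at most $\eps\osc h$ is independent of $t$.
\item[(b)] At a constant solution $u\equiv a\in\Crit(h)$ the linearized operator is surjective, and evaluation at $z_-$ maps its kernel isomorphically onto $E_a^+$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1.} For the solutions in (a), $\eta:=\eps+\sup|du|$ tends to zero uniformly as $\eps\to0$. If not, take a sequence of solutions with $\eps\to0$ and points at which $|du|$ is bounded away from zero, and translate these points to $s=0$. The energies tend to zero, so no sphere bubbles off. A subsequence then converges in $C^\infty_{\rm loc}$ to a holomorphic cylinder of energy zero. This cylinder is constant, a contradiction.

\emph{Step 2.} Put $\xi=\partial_tu$. It decays exponentially at both ends together with its derivatives, since $u$ is smooth at $z_-$ and converges to a nondegenerate constant orbit at $+\infty$. Let $D$ be a connection preserving $g_J$ and $J$, with torsion $\tau$ and curvature $\Omega$. Below, $\|\cdot\|$ is the $L^2$ norm on the cylinder, and the constants $c_l$ do not depend on $u$ or $\eps$.

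Differentiating \eqref{smalleq} in $t$ gives
\[
D_s\xi+JD_t\xi=-\tau(\xi,\partial_su)-\eps\beta D_\xi\nabla h .
\]
Integration by parts gives
\[
\|D_s\xi+JD_t\xi\|^2=\|D_s\xi\|^2+\|D_t\xi\|^2
-\int\langle\xi,J\Omega(\partial_su,\partial_tu)\xi\rangle .
\]
Together these imply $\|D_t\xi\|\le c_1\eta\|\xi\|$.

Each loop $u(s,\cdot)$ has length at most $\eta$, so it lies in one of finitely many fixed coordinate balls. In these coordinates $\xi(s,\cdot)$ has mean zero. Apply Wirtinger's inequality on each circle, bound the Christoffel term by a multiple of $\eta|\xi|$, and integrate in $s$. We get
\[
\|\xi\|\le c_2\bigl(\|D_t\xi\|+\eta\|\xi\|\bigr)\le c_3\eta\|\xi\| .
\]
By Step 1, $\xi=0$ for small $\eps$. This proves (a).

\emph{Step 3.} The linearization at $u\equiv a$ is $\partial_s+J\partial_t+\eps\beta(s)S_a$, acting on maps to $T_aM$ that extend over $z_-$ and decay at $+\infty$. If $\zeta$ is in the kernel, then $\xi=\partial_t\zeta$ solves the same equation, has mean zero on each circle, and decays exponentially at both ends. Hence
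\[
2\pi\|\xi\|\le\|\partial_t\xi\|\le\|\partial_s\xi+J\partial_t\xi\|\le\eps|S_a|\,\|\xi\| ,
\]
and $\xi=0$ for small $\eps$. So the kernel consists of the maps
\[
\zeta(s)=\exp\Bigl(-\eps S_a\int_{-\infty}^s\beta\Bigr)\zeta_0,\qquad\zeta_0\in E_a^+ .
\]
Its dimension is $2n-\mu(a)$. The index of a disk converging at $+\infty$ to a capped orbit $y$ is $2n-\mu(y)$, which is the same number here. The cokernel therefore vanishes.
\end{proof}

Fix $\eps$ as in the lemma, and so small that $\eps\osc h$ is less than the area of every nonconstant $J$-holomorphic sphere.

\begin{prop}\label{smallPSS}
For sufficiently small perturbations, $\Phi_0^{0,\eps h}$ is an isomorphism of chain complexes. In particular $b_k(\eps h)=b_k(0)$.
\end{prop}

\begin{proof}
Identify $\langle a,A\rangle$ with the capped constant orbit $[a,A]$ of $\eps h$. This identifies $C_k(0)$ and $C_k(\eps h)$ as vector spaces. Write $\cF=\cF_{\eps h}$, so that $\cF([a,A])=\eps h(a)-\omega(A)$. We show that $\Phi_0^{0,\eps h}$ is triangular for $\cF$.

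Take an element of $\oM(\langle a,A\rangle,y;G^+)$ with $\cF(y)\ge\cF([a,A])$. By \eqref{energy},
\[
E=-\omega(A)-\cF(y)+\eps\int\beta'(s)h(u)\,ds\,dt
\le\eps\bigl(\max h-h(a)\bigr)\le\eps\osc h .
\]
There are thus no trees, and by Lemma \ref{small}(a) the principal component $u$ is independent of $t$. It is a reparametrized negative $g_J$-gradient half-line from $u(z_-)$ to a critical point $c$, and it ends at the capped orbit $[c,A]$. Following first the Morse half-line, then $u$, and then the Floer trajectories, we find
\[
\cF([a,A])\ \ge\ \eps h(u(z_-))-\omega(A)\ \ge\ \cF([c,A])\ \ge\ \cF(y).
\]
All three inequalities must be equalities. The first makes the Morse half-line constant at $a$. The second gives $u\equiv a$. The third excludes Floer trajectories. So $y=[a,A]$, and the space is a single point.

The Hessian form of $h$ is positive definite on $E_a^+$ and negative definite on $T_aW^u(a)$. These subspaces have complementary dimensions, so they are transverse. By Lemma \ref{small}(b) the point is transversally cut out.

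By compactness, only finitely many spaces of the above energy are nonempty modulo $\Gamma$, even without Morse constraints. We are free to choose all perturbations for $\eps h$, and we take them small enough for (V2) to apply to these spaces. Then the chain map $\Phi_0^{0,\eps h}$ is triangular, and Lemma \ref{triangular} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}

Theorem \ref{main} is the combination of Theorems \ref{bijective} and \ref{inverse}.

\begin{thm}\label{bijective}
The maps $\Phi_*$ and $\Psi_*$ are isomorphisms of $\Lambda_\omega$-modules.
\end{thm}

\begin{proof}
Let $K$ be admissible and $L$ nondegenerate. By Propositions \ref{homotopy} and \ref{constant}, the composition
\[
HF_k(K)\xrightarrow{\ (\Phi_0^{K,L})_*\ }HF_k(L)\xrightarrow{\ (\Psi_0^{K,L})_*\ }HF_k(K)
\]
is bijective. So the first map is injective, the second is surjective, and $b_k(K)\le b_k(L)$.

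Apply this to $(K,L)=(0,H)$ and to $(K,L)=(H,\eps h)$, using for $\eps h$ the complex of Proposition \ref{smallPSS}. We obtain \eqref{squeeze}, so $b_k(H)=b_k(0)$. In each degree, $\Phi_*$ is then an injection and $\Psi_*$ a surjection between $\Lambda^0$-vector spaces of the same finite dimension. Both are therefore bijective, and they are $\Lambda_\omega$-linear by Proposition \ref{homotopy}.
\end{proof}

\begin{thm}\label{inverse}
$\Psi_*\Phi_*=\id$.
\end{thm}

\begin{proof}
Take $K=0$ and $L=H$, and drop them from the notation.

\emph{Step 1. With a pin, the spaces at $\rho=0$ are Gromov--Witten spaces.} Let $(i,j)\ne(0,0)$. The two poles and the pins are $m=2+i+j\in\{3,4\}$ distinct points of $S^2$. Call this pointed sphere $p$, and disregard the Morse constraints for the moment.

Since $G^0=0$, a stable $G^0$-cylinder is holomorphic. Its principal component has at least three special points, so it is a stable map with stabilized domain $p$. Conversely, in a stable map with stabilized domain $p$, exactly one component survives stabilization. As $m\ge3$, its identification with $p$ is unique. The two notions therefore coincide.

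The same identification applies to maps that are not holomorphic. So the ambient spaces and the Cauchy--Riemann sections coincide as well. These spaces have no faces, and we may define $R_{ij}$ using the perturbations that define $GW^p_B$. Evaluating the virtual cycle of class $B$ at $z_-$ and $z_+$ gives a rational cycle $Z_B$ in $M\times M$ with
\[
\langle\alpha\times\alpha',[Z_B]\rangle=GW^p_B(\alpha,\alpha',1,\dots,1).
\]
By Theorem \ref{unit} and the K\"unneth formula, $[Z_B]=0$ for $B\ne0$.

\emph{Step 2. $(R_{ij})_*=\id$ for $(i,j)\ne(0,0)$.} Write $R_{ij}=\sum_Be^BQ_B$. Here $Q_B$ acts on the rational Morse complex, and its matrix coefficients are the intersection numbers of $Z_B$ with $\oW^u(a)\times\oW^s(b)$. Proposition \ref{constant} gives $Q_0=\id$.

Let $\sigma=\sum\sigma_aa$ be a Morse cycle and $\theta=\sum\theta_bb^*$ a Morse cocycle. The faces of $\sum\sigma_a\oW^u(a)$ cancel, and so do those of $\sum\theta_b\oW^s(b)$. Both thus represent rational homology classes \cite{Sch1}, and $\theta(Q_B\sigma)$ is, up to sign, the intersection number of their product with $[Z_B]$. For $B\ne0$ it vanishes. Being annihilated by every cocycle, $Q_B\sigma$ is a boundary.

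Write $Q_B\sigma=\partial\sigma_B$, with $\sigma_B=0$ whenever $Q_B\sigma=0$. Only finitely many $B$ below any area bound contribute, so $\sum_{B\ne0}e^B\sigma_B$ lies in $C_*(0)$. Its boundary is $R_{ij}\sigma-\sigma$. The classes of rational Morse cycles generate $QH_*(h,g;\Q)$ over $\Lambda_\omega$, so $(R_{ij})_*=\id$.

\emph{Step 3. Removing the pins.} Fix one system of perturbations for $\Phi_1$ and one for $\Psi_1$. Proposition \ref{homotopy} and Step 2 give
\begin{equation}\label{three}
(\Psi_1)_*\Phi_*=\id,\qquad(\Psi_1)_*(\Phi_1)_*=\id,\qquad\Psi_*(\Phi_1)_*=\id .
\end{equation}
Since $\Phi_*$ is bijective by Theorem \ref{bijective}, the first identity gives $(\Psi_1)_*=\Phi_*^{-1}$. The second then gives $(\Phi_1)_*=\Phi_*$, and the third becomes $\Psi_*\Phi_*=\id$.
\end{proof}

As $\Phi_*$ is bijective, we also have $\Phi_*\Psi_*=\id$. This proves Theorem \ref{main}.

\end{document}
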